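\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bi}{\operatorname{bi}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\title{Truncated $(k,\ell)$-Lecture Hall Theorems and Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel and Savage enumerated truncated lecture hall partitions and truncated
anti-lecture hall compositions, and left the $(k,\ell)$-version for future work.
We give the odd/even generating functions of both families for all positive
integers $k,\ell$ with $k\ell\ge4$. For partitions the formula has a bijective
proof, which refines the $(k,\ell)$-Lecture Hall Theorem by the number of
positive parts. When $k$ and $\ell$ are even, two more variables record the odd
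entries; for $k=\ell=2$ we then recover a recent theorem of Wang and Zhang.
We also extend these results to tableaux. For every $(k,\ell)$, tableaux of
staircase or trapezoidal shape have a product generating function. For
$k=\ell=2$, we prove an odd/even hook product for every straight shape, and a hook
formula for every skew shape that contains both the odd/even and the $(u,v,q)$
truncated lecture hall theorems.
\end{abstract}

\maketitle

\section{Introduction}

Given a sequence $\la=(\la_1,\la_2,\ldots)$ of integers, let $|\la|$ be its sum
and $o(\la)$ its number of odd entries, and put $\la_o=(\la_1,\la_3,\ldots)$ and
$\la_e=(\la_2,\la_4,\ldots)$. For a single integer $f$, $o(f)$ is thus $f\bmod 2$.

Fix positive integers $k,\ell$ with $k\ell\ge4$. Let $c_i=\ell$ for odd $i$ and
$c_i=k$ for even $i$. The \emph{$(k,\ell)$-sequence} is defined by
\[
a_0=0,\qquad a_1=1,\qquad a_{i-1}+a_{i+1}=c_ia_i .
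\]
For $k=\ell=2$ it is $a_i=i$. Bousquet-M\'elou and Eriksson \cite{BME1,BME2}
studied the set $L_n$ of \emph{lecture hall partitions}, the integer sequences with
\[
\frac{\la_1}{a_n}\ge\frac{\la_2}{a_{n-1}}\ge\cdots\ge\frac{\la_n}{a_1}\ge0 .
\]
Define Laurent monomials $z_i=z_i^{(n)}$, for $i\in\mathbb Z$, by
\begin{equation}\label{z}
z_0=1/y,\qquad z_1=x,\qquad z_{i-1}z_{i+1}=z_i^{\,c_{n-i}} .
\end{equation}
They depend only on the parity of $n$, and $z_i=x^iy^{i-1}$ when $k=\ell=2$.

\medskip\noindent
{\bf The $(k,\ell)$-Lecture Hall Theorem \cite{BME2} (see also \cite{CSS,Ko}):}
\begin{equation}\label{kl}
\sum_{\la\in L_n}x^{|\la_o|}y^{|\la_e|}=\prod_{i=1}^n\frac1{1-z_i}.
\end{equation}

For $0\le m\le n$, let $\bar L_{n,m}$ consist of the members of $L_n$ with exactly
$m$ positive parts; we omit their zero parts. Let $A_{n,m}$ be the set of
\emph{truncated anti-lecture hall compositions}, the integer sequences with
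\[
\frac{\la_1}{a_{n-m+1}}\ge\frac{\la_2}{a_{n-m+2}}\ge\cdots\ge\frac{\la_m}{a_n}\ge0 .
\]
Corteel and Savage \cite{CS} enumerated both sets when $k=\ell=2$. Their two
formulas for $\bar L_{n,m}$ are as follows, with
$(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$.

\medskip\noindent
{\bf The Odd/Even Truncated Lecture Hall Theorem \cite{CS}:} For $k=\ell=2$ and $q=xy$,
\begin{equation}\label{csxy}
\sum_{\la\in\bar L_{n,m}}x^{|\la_o|}y^{|\la_e|}=
\frac{(xq^{\lfloor m/2\rfloor})^{\lceil m/2\rceil}}
{(x;q)_{\lceil m/2\rceil}\,(xq^{n-1};q^{-1})_{\lfloor m/2\rfloor}}
\qb{n-\lceil m/2\rceil}{\lfloor m/2\rfloor}_q .
\end{equation}

\noindent
{\bf The Refined Truncated Lecture Hall Theorem \cite{CS}:} For $k=\ell=2$, with
$\lceil\la\rceil_i=\lceil\la_i/(n-i+1)\rceil$,
\begin{equation}\label{csuv}
\sum_{\la\in\bar L_{n,m}}q^{|\la|}u^{|\lceil\la\rceil|}v^{o(\lceil\la\rceil)}=
(uv)^mq^{\binom{m+1}2}\qb nm_q\frac{(-(u/v)q^{n-m+1};q)_m}{(u^2q^{2n-m+1};q)_m}.
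\end{equation}

Their paper ends by proposing the truncated problem for general $(k,\ell)$. To our
knowledge it has remained unsolved. Savage and Yee \cite{SY} and Konan \cite{Ko}
gave bijective proofs of (\ref{kl}), but the known truncated theorems all have
$k=\ell=2$. In that case there have been two main advances. Corteel and Kim
\cite{CK} introduced lecture hall tableaux and extended (\ref{csuv}) to a product
formula for every straight shape. Wang and Zhang \cite{WZ} recently matched
$\bar L_{n,m}$ with the partitions into odd parts less than $2n$ whose
\emph{block odd index} is $m$, a statistic due to Li, Wang and Xu. Their bijection
also keeps track of $o(\la_o)$ and $o(\la_e)$.

We solve the problem for all $(k,\ell)$, in a form that contains the theorem of
Wang and Zhang. We use the weight
\[
\wt(\la)=x^{|\la_o|}y^{|\la_e|}s^{o(\la_o)}t^{o(\la_e)},
\]
with the standing convention that \emph{$s=t=1$ unless $k$ and $\ell$ are both
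even}. In formulas, $\bar L_{n,m}$ and $A_{n,m}$ denote the sums of $\wt$ over
these sets. Put $s_i=s$ for odd $i$ and $s_i=t$ for even $i$, and let
\[
F_i=F_i^{(n)}=\frac{1+s_iz_i}{1-z_i^2}\qquad(i\in\mathbb Z).
\]
When $s=t=1$ this is $1/(1-z_i)$. In Section 3 we prove the next two results.

\medskip\noindent
{\bf The Truncated $(k,\ell)$-Lecture Hall Theorem:} With $F_i=F_i^{(n)}$,
\begin{equation}\label{mainL}
\bar L_{n,m}=(F_1-1)^{o(m)}\sum_I\ \prod_{i\in I}F_i\,(F_{i+1}-1),
\end{equation}
where $I$ runs over the subsets of $\{1+o(m),\ldots,n-1\}$ that have
$\lfloor m/2\rfloor$ elements, no two of them consecutive.

\medskip\noindent
{\bf The Truncated $(k,\ell)$-Anti-Lecture Hall Theorem:} With $F_i=F_i^{(n-m+1)}$,
\begin{equation}\label{mainA}
A_{n,m}=F_1^{\,o(m)}\sum_\pi\ \prod_{\text{steps }h\to h+1\text{ of }\pi}(1-F_h)\,F_{h+1},
\end{equation}
where $\pi$ runs over the walks on $\mathbb Z$ that start at $o(m)$ and take $n$
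steps $\pm1$, exactly $\lfloor m/2\rfloor$ of them upward.

\medskip
The two sums have $\binom{n-\lceil m/2\rceil}{\lfloor m/2\rfloor}$ and
$\binom n{\lfloor m/2\rfloor}$ terms, whatever $k$ and $\ell$ are. They cannot in
general be replaced by quotients of binomials. For instance, when $k=\ell=3$,
\[
\bar L_{3,2}=\frac{x^3y\,(1+x^3y+x^5y^2)}{(1-x)(1-x^8y^3)} .
\]

Products return when we pass to tableaux, in Section 4. Let $\mu\subseteq\la$ be
partitions with at most $n$ parts. The \emph{level} of the cell $(i,j)$ is
$d=n+j-i$. Let $\mathcal T_n(\la/\mu)$ be the set of fillings $T$ of $\la/\mu$ by
positive integers in which the ratios $T(i,j)/a_d$ increase weakly along rows and
strictly down columns. For $k=\ell=2$, subtracting $1$ from every entry gives the
tableaux of type $(n,<,\le)$ of \cite{CK}.

\medskip\noindent
{\bf The $(k,\ell)$-Staircase Theorem:} Let $\delta_m$ consist of the first
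$\min(m,n)$ rows of the staircase $(m,m-1,\ldots,1)$. Put $\chi_{ij}=o(m+i+j)$.
Give an entry $f$ in the cell $(i,j)$ the weight $x^fs^{o(f)}$ if $\chi_{ij}=1$,
and $y^ft^{o(f)}$ otherwise. Then, with $F_j=F_j^{(m+n-1)}$,
\begin{equation}\label{mainS}
\sum_{T\in\mathcal T_n(\delta_m)}\wt(T)=\prod_{(i,j)\in\delta_m}(F_j-\chi_{ij}).
\end{equation}
For $n=1$ and $s=t=1$, the right side is the product (\ref{kl}) for $L_m$ times a
monomial.

\medskip\noindent
{\bf The Odd/Even Hook Theorem:} Let $k=\ell=2$, and let $x_d=x$ for odd $d$ and
$x_d=y$ for even $d$. If the hook of the cell $(i,j)$ in $\la$ occupies the levels
$b+1,\ldots,p$, put $h_{ij}=x_{b+1}\cdots x_p$ and $h^*_{ij}=x_{-b}\cdots x_p$.
Then, with $d=n+j-i$,
\begin{equation}\label{mainH}
\sum_{T\in\mathcal T_n(\la)}\ \prod_{(i,j)\in\la}x_d^{T(i,j)}=
\prod_{(i,j)\in\la}\frac{x_d^{\,j}\,\bigl(1-(xy)^d\bigr)}{(1-h_{ij})(1-h^*_{ij})}.
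\end{equation}

A single row gives (\ref{csxy}). A single column gives the odd/even formula of
\cite{CS} for $A_{n,m}$, after $1$ is subtracted from each entry. At $x=y$ we obtain
the case $u=v=1$ of the product in \cite{CK} for this type of tableau.
Theorem \ref{hook} extends both (\ref{mainH}) and that $(u,v,q)$-product to all
skew shapes.

In Section 5 we prove (\ref{mainL}) bijectively for $s=t=1$. We deduce a
characterization of truncated $(k,\ell)$-lecture hall partitions and a refinement
of the $(k,\ell)$-Euler theorem.

Our main tool, developed in Section 2, is the reflection of alternate parts. It
comes from \cite{BME1,BME2} and was applied to truncated objects in \cite{CS}. The
form of (\ref{mainL}) and (\ref{mainA}) was suggested by the localization formulas
of equivariant $K$-theory \cite{KK,Wi} for a Kac--Moody group of rank two, whose
real roots correspond to the $z_i$. The related link between lecture hall
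partitions and Lakshmibai--Seshadri paths is described in \cite{CCFL}. Our proofs
of these two formulas use none of that theory.

\section{The Reflection of Alternate Parts}

Let $\bar a_0=0$, $\bar a_1=1$ and
$\bar a_{i+1}=\sqrt{k\ell}\,\bar a_i-\bar a_{i-1}$. This sequence increases since
$k\ell\ge4$. We have $a_i=\bar a_i$ for odd $i$ and $a_i=\sqrt{\ell/k}\,\bar a_i$
for even $i$, so $a_i>0$ for $i\ge1$. Any two consecutive $z_i$ generate the group
of Laurent monomials, so $z_i\ne1$ and $F_i$ is well defined.

Our generating functions count lattice points in rational cones, sorted by
parities, and are therefore rational. Let $\sigma_n$ be the invertible substitution
\[
\sigma_n:\ (x,y,s,t)\longmapsto(x^{c_{n-1}}y,\ 1/x,\ t,\ s).
\]
The sequences $\sigma_nz_i^{(n-1)}$ and $z_{i+1}^{(n)}$ agree at $i=0,1$ and satisfy
the same recurrence, by (\ref{z}). Hence
\begin{equation}\label{shift}
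\sigma_nF_i^{(n-1)}=F_{i+1}^{(n)}\qquad(i\in\mathbb Z).
\end{equation}
Note that $F_1=(1+sx)/(1-x^2)$ does not depend on $n$.

For integers $p\le p'+1$, put
\[
U(p)=\sum_{f\ge p}x^fs^{o(f)},\qquad V(p)=\sum_{f\le p}x^{-f}s^{o(f)},\qquad
I_x(p,p')=\sum_{f=p}^{p'}x^fs^{o(f)} .
\]
Let $g_p=1+sx$ for even $p$ and $g_p=s+x$ for odd $p$. Then
\begin{equation}\label{UV}
U(p)=\frac{x^pg_p}{1-x^2},\qquad V(p)=\frac{x^{-p}g_p}{1-x^2}.
\end{equation}
In particular $U(0)=V(0)=F_1$ and $U(1)=V(-1)=F_1-1$.

\begin{proposition}\label{one}
For $p\le p'+1$, we have $V(p')\,I_x(p,p')=I_{1/x}(p,p')\,U(p)$.
\end{proposition}

\begin{proof}
We have $I_x(p,p')=U(p)-U(p'+1)$ and $I_{1/x}(p,p')=V(p')-V(p-1)$. The claim thus
reduces to $U(p'+1)V(p')=U(p)V(p-1)$. By (\ref{UV}), both sides equal
$xg_0g_1/(1-x^2)^2$.
\end{proof}

Now let $j\ge1$ and $n\ge2j$. Let $(b_0,\ldots,b_{2j})$ be the sequence
$(a_{n-2j},\ldots,a_n)$ or its reverse, and put $c=c_{n-1}$. In both cases
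\[
b_{2i-2}+b_{2i}=c\,b_{2i-1}\qquad(1\le i\le j).
\]
Fix $\epsilon\in\{0,1\}$. A \emph{chain} is an integer sequence
$\kappa=(\kappa_1,\ldots,\kappa_{2j-1})$ with
\[
\frac{\kappa_1}{b_1}\ge\cdots\ge\frac{\kappa_{2j-1}}{b_{2j-1}}
\qquad\text{and}\qquad\kappa_{2j-1}\ge\epsilon .
\]
For $1\le i\le j$, set
\[
\alpha_i=\left\lceil\frac{b_{2i-2}\,\kappa_{2i-1}}{b_{2i-1}}\right\rceil,\qquad
\beta_i=\left\lfloor\frac{b_{2i}\,\kappa_{2i-1}}{b_{2i-1}}\right\rfloor .
\]
The two fractions have the integer sum $c\kappa_{2i-1}$, so
\begin{equation}\label{ab}
\alpha_i+\beta_i=c\,\kappa_{2i-1}.
\end{equation}
Once $\kappa_o$ is fixed, the entries $\kappa_{2i}$ range independently over the
intervals $[\alpha_{i+1},\beta_i]$. Write $\alpha=\alpha_1$ and $\beta=\beta_j$.
These bound the entries that can be placed before and after $\kappa$, with
denominators $b_0$ and $b_{2j}$. Define
\[
C_{00}=\sum\wt(\kappa),\quad C_{10}=\sum\wt(f,\kappa),\quad
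C_{01}=\sum\wt(\kappa,f'),\quad C_{11}=\sum\wt(f,\kappa,f'),
\]
where $\kappa$ runs over all chains, $f\ge\alpha$ and $\epsilon\le f'\le\beta$.

\begin{proposition}\label{reflect}
\[
C_{11}=(F_1-\epsilon)\,\sigma_nC_{01},\qquad
C_{10}=\sigma_nC_{01}+(F_1-1+\epsilon)\,\sigma_nC_{00}.
\]
\end{proposition}

\begin{proof}
Since $\kappa_1$ bounds all later entries, $C_{00}$ and $C_{01}$ are power series in
$x$ with polynomial coefficients. We may therefore apply $\sigma_n$ to them term by
term, and compare both sides as power series in $y$ with coefficients rational in
$x,s,t$.

Fix the odd-indexed entries $\kappa_o$ of some chain, and put
$P(x)=\prod_{i=1}^{j-1}I_x(\alpha_{i+1},\beta_i)$. If $c$ is even, then $\alpha_i$
and $\beta_i$ have the same parity by (\ref{ab}). If $c$ is odd, then $s=1$. In
either case $g_{\alpha_i}=g_{\beta_i}$, so
$U(\alpha_i)=x^{c\kappa_{2i-1}}V(\beta_i)$. For $i<j$, Proposition \ref{one} now gives
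\[
U(\alpha_i)\,I_x(\alpha_{i+1},\beta_i)=
x^{c\kappa_{2i-1}}\,I_{1/x}(\alpha_{i+1},\beta_i)\,U(\alpha_{i+1}).
\]
Apply this for $i=1,\ldots,j-1$, and then replace $U(\alpha_j)$ by
$x^{c\kappa_{2j-1}}V(\beta)$. The result is
\begin{equation}\label{key}
U(\alpha)\,P(x)=x^{c|\kappa_o|}\,P(1/x)\,V(\beta).
\end{equation}

Let $Y=y^{|\kappa_o|}t^{o(\kappa_o)}$ and $Z=Yx^{c|\kappa_o|}P(1/x)$. The chains with
the given $\kappa_o$ contribute $Z$ to $\sigma_nC_{00}$ and
$Z\,I_{1/x}(\epsilon,\beta)$ to $\sigma_nC_{01}$. By (\ref{key}), they contribute
$YU(\alpha)P(x)=Z\,V(\beta)$ to $C_{10}$ and $Z\,V(\beta)I_x(\epsilon,\beta)$ to
$C_{11}$. The two assertions follow from
\[
V(\beta)I_x(\epsilon,\beta)=U(\epsilon)I_{1/x}(\epsilon,\beta),\qquad
V(\beta)=I_{1/x}(\epsilon,\beta)+V(\epsilon-1).\qedhere
\]
\end{proof}

\section{Generating Functions for Truncated $(k,\ell)$-Objects}

\subsection{Truncated Lecture Hall Partitions}

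Set $\bar L_{n,m}=0$ when $m<0$ or $m>n$.

\begin{proposition}\label{Lrec}
For $n\ge1$ and every integer $m$,
\[
\bar L_{n,m}=\begin{cases}
(F_1-1)\,\sigma_n\bar L_{n-1,m-1}&\text{if $m$ is odd},\\
F_1\,\sigma_n\bar L_{n-1,m-1}+\sigma_n\bar L_{n-1,m}&\text{if $m$ is even}.
\end{cases}
\]
\end{proposition}

\begin{proof}
The cases $m\le1$ and $m>n$ are immediate. Otherwise let $j=\lfloor m/2\rfloor$, and
apply Proposition \ref{reflect} with $b_i=a_{n-i}$ and $\epsilon=1$. Here
\[
C_{00}=\bar L_{n-1,2j-1},\quad C_{01}=\bar L_{n-1,2j},\quad
C_{10}=\bar L_{n,2j},\quad C_{11}=\bar L_{n,2j+1}.
\]
This is also correct when $n=2j$, since then $\beta=0$ and $C_{01}=C_{11}=0$.
\end{proof}

Let $\mathbb N=\{0,1,2,\ldots\}$ and $r=(r_1,\ldots,r_n)\in\mathbb N^n$. We form
\emph{blocks} of indices as follows. Take the largest $i$ with $r_i>0$. If $i\ge2$,
form the block $\{i-1,i\}$ and continue with $(r_1,\ldots,r_{i-2})$. If $i=1$, form
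the block $\{1\}$. Stop when no positive entry remains. The \emph{block index}
$\bi(r)$ is the total size of the blocks. If $r_i$ is read as the multiplicity of the
part $2i-1$, this is the block odd index of Li, Wang and Xu (see
\cite[Section 1]{WZ}).

\begin{proposition}\label{birec}
Let $r'=(r_2,\ldots,r_n)$. If $\bi(r')$ is even and $r_1=0$, then $\bi(r)=\bi(r')$.
In all other cases $\bi(r)=\bi(r')+1$.
\end{proposition}

\begin{proof}
If $\bi(r')$ is odd, then $r_2$ forms a block by itself in $r'$, and in $r$ this
block also takes in $r_1$. If $\bi(r')$ is even, its blocks are unchanged in $r$, and
$r_1$ forms a new block exactly when $r_1>0$.
\end{proof}

\begin{theorem}[The Truncated $(k,\ell)$-Lecture Hall Theorem]\label{thL}
For $0\le m\le n$,
\begin{equation}\label{Lbi}
\bar L_{n,m}=\sum_{\substack{r\in\mathbb N^n\\ \bi(r)=m}}\
\prod_{i=1}^nz_i^{r_i}s_i^{o(r_i)},
\end{equation}
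and formula \eqref{mainL} holds.
\end{theorem}

\begin{proof}
The sum of $z_1^{r_1}s^{o(r_1)}$ is $F_1$ over $r_1\ge0$, and $F_1-1$ over $r_1\ge1$.
The substitution $\sigma_n$ sends $z_i^{(n-1)}$ and $s_i$ to $z_{i+1}^{(n)}$ and
$s_{i+1}$. By Proposition \ref{birec}, the right side of (\ref{Lbi}) therefore
satisfies the recurrence of Proposition \ref{Lrec}. The two sides agree for $n=0$,
which proves (\ref{Lbi}).

Now group the vectors $r$ by their blocks. A family of disjoint sets, each of the
form $\{i,i+1\}$ or $\{1\}$, is the family of blocks of $r$ exactly when $r$ is
positive at the largest index of each set and vanishes outside their union. So a
block $\{i,i+1\}$ contributes $F_i(F_{i+1}-1)$, and the block $\{1\}$ contributes
$F_1-1$. The latter occurs exactly when $m$ is odd. This gives (\ref{mainL}).
\end{proof}

\noindent{\bf Remark.} Summing (\ref{Lbi}) over $m$ gives $F_1\cdots F_n$, which is
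(\ref{kl}) when $s=t=1$. For $k=\ell=2$, identity (\ref{Lbi}) is equivalent to the
main theorem of \cite{WZ}. The convention on $s$ and $t$ cannot simply be dropped:
for $\ell=3$, the partition $(3,1)\in\bar L_{2,2}$ has weight $x^3yst$, while
$r=(0,1)$ has weight $x^3yt$.

\subsection{Truncated Anti-Lecture Hall Compositions}

As in \cite{CS}, we also allow $m=n+1$. The first denominator is then $a_0=0$, and
the only condition on $\la_1$ is $\la_1\ge0$. Thus
\begin{equation}\label{bdry}
A_{n,n+1}=F_1\cdot\iota A_{n,n},
\end{equation}
where $\iota$ exchanges $x$ with $y$ and $s$ with $t$.

\begin{proposition}\label{Arec}
For $j\ge1$ and $n\ge2j$,
\[
A_{n,2j+1}=F_1\,\sigma_nA_{n,2j},\qquad
\sigma_nA_{n,2j}=A_{n-1,2j}+(1-F_1)\,\sigma_nA_{n-1,2j-1}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{reflect} with $b_i=a_{n-2j+i}$ and $\epsilon=0$. Here
$C_{00}=A_{n-1,2j-1}$, $C_{01}=A_{n,2j}$, $C_{10}=A_{n-1,2j}$ and
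$C_{11}=A_{n,2j+1}$.
\end{proof}

Put $w_h^{(N)}=(1-F_h^{(N)})F_{h+1}^{(N)}$. Let $W^{(N)}_{n,j}(h)$ be the total weight
of the walks that start at $h$ and have $j$ up steps and $n-j$ down steps. An up step
from $h'$ has weight $w_{h'}^{(N)}$, and a down step has weight $1$. Only the parity
of $N$ matters. Considering the first step, and using (\ref{shift}), we get
\begin{align}
W^{(N)}_{n,j}(h)&=W^{(N)}_{n-1,j}(h-1)+w^{(N)}_h\,W^{(N)}_{n-1,j-1}(h+1),\label{first}\\
\sigma_NW^{(N-1)}_{n,j}(h)&=W^{(N)}_{n,j}(h+1).\label{Wshift}
\end{align}

\begin{theorem}[The Truncated $(k,\ell)$-Anti-Lecture Hall Theorem]\label{thA}
For $0\le m\le n+1$, formula \eqref{mainA} holds. That is,
\[
A_{n,2j}=W^{(n-1)}_{n,j}(0),\qquad A_{n,2j+1}=F_1\,W^{(n)}_{n,j}(1).
\]
\end{theorem}

\begin{proof}
We use induction on $n$. The formulas are clear for $j=0$, and this covers $n=0$.

Suppose first that $2\le2j\le n$. By Proposition \ref{Arec}, the induction
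hypothesis, (\ref{Wshift}) and (\ref{first}),
\[
\sigma_nA_{n,2j}=W^{(n)}_{n-1,j}(0)+(1-F_1)F_2^{(n)}\,W^{(n)}_{n-1,j-1}(2)
=W^{(n)}_{n,j}(1).
\]
Applying $\sigma_n^{-1}$ gives the formula for $A_{n,2j}$. Multiplying by $F_1$ gives
the formula for $A_{n,2j+1}$.

It remains to treat $A_{n,n+1}$ for $n=2j-1$. We have just shown that
$A_{n,n}=F_1W^{(1)}_{n,j-1}(1)$, a sum over the walks of length $n$ from $1$ to $0$.
By (\ref{z}), $\iota z_i^{(1)}=1/z_{1-i}^{(0)}$. Replacing $z$ by $1/z$ turns
$F=(1+sz)/(1-z^2)$ into $1-F$. Therefore $\iota F_i^{(1)}=1-F_{1-i}^{(0)}$ and
$\iota w_h^{(1)}=w_{-h}^{(0)}$.

Insert this in (\ref{bdry}), and reflect each walk by $h\mapsto1-h$. We obtain
\[
A_{n,n+1}=w_0^{(0)}\sum_\pi\ \prod_{\text{steps }h+1\to h\text{ of }\pi}w_h^{(0)},
\]
where $\pi$ runs over the walks of length $n$ from $0$ to $1$. Such a walk crosses
the edge $\{0,1\}$ once more upward than downward, and every other edge equally often
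in the two directions. The right side is therefore $W^{(0)}_{n,j}(0)$, as required.
\end{proof}

\section{Lecture Hall Theorems for Tableaux}

In this section $\la$ and $\mu$ denote shapes, and $n\ge1$ is fixed. Suppose that an
entry $f$ at level $d$ has a monomial weight $\phi_d(f)$ of degree at least $f$. The
weight of a tableau is the product of the weights of its entries. For
$0\le b\le p$, let
\[
H_{p,b}=\sum\ \prod_{d=b+1}^p\phi_d(f_d),\qquad\text{summed over}\quad
0<\frac{f_{b+1}}{a_{b+1}}\le\cdots\le\frac{f_p}{a_p}.
\]
Set $H_{p,b}=0$ for $b>p$. Read backward, the sequences in this sum are the members
of $\bar L_{p,p-b}$. The next determinant appears in \cite{CK} for the weights used
there.

\begin{proposition}\label{JT}
If $\la$ has at most $r$ parts, where $r\le n$, then
\[
\sum_{T\in\mathcal T_n(\la/\mu)}\wt(T)=
\det\bigl(H_{\la_i+n-i,\ \mu_j+n-j}\bigr)_{1\le i,j\le r}.
\]
\end{proposition}

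\begin{proof}
Let $M$ be a common multiple of $a_1,\ldots,a_{\la_1+n-1}$. Replace each entry $f$ at
level $d$ by $fM/a_d$. The result is an ordinary semistandard tableau. We may sum
over all semistandard tableaux, provided that an entry $e$ at level $d$ has weight
$\phi_d(ea_d/M)$ when $ea_d/M$ is an integer, and $0$ otherwise.

In the lattice path proof of the Jacobi--Trudi identity \cite[Section 7.16]{St}, row
$i$ becomes a path from abscissa $\mu_i+n-i$ to abscissa $\la_i+n-i$. An entry $e$ at
level $d$ becomes the step from $(d-1,e)$ to $(d,e)$. Our weights are thus weights
on edges, and the Lindstr\"om--Gessel--Viennot lemma gives the determinant.
\end{proof}

Together with Theorem \ref{thL}, this gives an explicit determinant for the odd/even
generating function of any skew shape, for all $(k,\ell)$. We evaluate it in two
cases.

\subsection{Staircase Tableaux}

\begin{theorem}[The $(k,\ell)$-Staircase Theorem]\label{stair}
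Formula \eqref{mainS} holds for all $m\ge0$ and $n\ge1$.
\end{theorem}

\begin{proof}
Call the left side $G_m$, so that $G_0=1$. Let $m\ge1$ and $r=\min(m,n)$. The last
cell of row $i$ has level $m+n+1-2i\ge1$ and has $\chi=1$. By Proposition \ref{JT},
$G_m$ and $G_{m-1}$ are the $r\times r$ determinants with entries
\[
B_{ij}=\bar L_{m+n+1-2i,\ m+1-2i+j},\qquad B'_{ij}=\bar L_{m+n-2i,\ m-2i+j}.
\]

The first indices of the $B_{ij}$ all have the same parity, so Proposition
\ref{Lrec} applies to all of them with the same substitution
$\sigma=\sigma_{m+n-1}$. The second index of $B_{ij}$ is odd exactly when
$\chi_{j1}=1$. Hence
\[
B_{ij}=(F_1-\chi_{j1})\,\sigma B'_{ij}+(1-\chi_{j1})\,\sigma B'_{i,j+1}.
\]
The last term vanishes for $j=r$. Indeed, if $r=m$ then $\chi_{r1}=1$, and if $r=n$
then $B'_{i,n+1}=\bar L_{m+n-2i,\,m+n-2i+1}=0$. So $B$ is the product of $\sigma B'$
and a triangular matrix, and
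\[
G_m=\prod_{j=1}^r(F_1-\chi_{j1})\cdot\sigma G_{m-1}.
\]
The product accounts for the first column of $\delta_m$. By induction and
(\ref{shift}), $\sigma G_{m-1}$ accounts for the remaining columns.
\end{proof}

\subsection{Hook Formulas}

Throughout this subsection $k=\ell=2$. Let $\la'$ be the conjugate of $\la$, and put
\[
p_i=\la_i+n-i,\qquad p'_j=n+j-1-\la'_j .
\]
The hook of $(i,j)$ occupies the levels $p'_j+1,\ldots,p_i$. We treat two weights at
once, and attach to each of them sequences $\xi_p$ and $\gamma_d$.

\smallskip\noindent
(a) \emph{The odd/even weight} $\phi_d(f)=x_d^f$. With $P_p=x_1\cdots x_p$ and $P_0=1$, put
\[
\xi_p=P_p^{-1}+yP_p,\qquad\gamma_d=\bigl(1-(xy)^d\bigr)/P_{d-1}.
\]
(b) \emph{The $(u,v,q)$-weight}
$\phi_d(f)=q^fu^{\lceil f/d\rceil}v^{o(\lceil f/d\rceil)}$. Put
\[
\xi_p=q^{-p}+u^2q^{p+1},\qquad\gamma_d=uq^{1-d}(1-q^d)(v+uq^d).
\]

\begin{proposition}\label{newton}
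For both weights and $0\le b\le p$,
\[
H_{p,b}=\prod_{d=b+1}^p\frac{\gamma_d}{\xi_p-\xi_{d-1}}.
\]
\end{proposition}

\begin{proof}
Since $H_{p,p}=1$, it suffices to show that
$H_{p,b}/H_{p,b+1}=\gamma_{b+1}/(\xi_p-\xi_b)$ for $b<p$.

In case (a), write $q=xy$, $h=x_{b+1}\cdots x_p=P_p/P_b$ and
$h^*=x_{-b}\cdots x_p=yP_pP_b$. Expanding shows that
\begin{equation}\label{xi}
\xi_p-\xi_b=(1-h)(1-h^*)/P_p .
\end{equation}
We use (\ref{csxy}) with $x_p$ in place of $x$. It gives
\[
\frac{H_{p,b}}{H_{p,b+1}}=\begin{cases}
\dfrac{x_pq^j\,(1-q^{b+1})}{(1-x_pq^j)(1-q^{p-j})}&\text{if }p-b=2j+1,\\[3ex]
\dfrac{q^j\,(1-q^{b+1})}{(1-q^j)(1-x_pq^{p-j})}&\text{if }p-b=2j.
\end{cases}
\]
Both expressions equal $h(1-q^{b+1})/\bigl((1-h)(1-h^*)\bigr)$, which is
$\gamma_{b+1}/(\xi_p-\xi_b)$ by (\ref{xi}).

In case (b), formula (\ref{csuv}) gives
\[
\frac{H_{p,b}}{H_{p,b+1}}=
\frac{uq^{p-b}(1-q^{b+1})(v+uq^{b+1})}{(1-q^{p-b})(1-u^2q^{p+b+1})},
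\]
and the denominator is $q^p(\xi_p-\xi_b)$.
\end{proof}

An \emph{excited diagram} of $\la/\mu$ is a subset $D$ of $\la$ that is obtained from
$\mu$ by repeating the following move. A cell $(i,j)\in D$ may be replaced by
$(i+1,j+1)$ if $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ all lie in $\la\setminus D$. Let
$\mathcal E(\la/\mu)$ be the set of excited diagrams, and write
$(\xi\,|\,b)=(\xi-\xi_0)\cdots(\xi-\xi_{b-1})$. For arbitrary indeterminates
$\xi_0,\xi_1,\ldots$ we have
\begin{equation}\label{IN}
\frac{\det\bigl((\xi_{p_i}\,|\,\mu_j+n-j)\bigr)_{1\le i,j\le n}}
{\prod_{1\le i<j\le n}(\xi_{p_i}-\xi_{p_j})}
=\sum_{D\in\mathcal E(\la/\mu)}\ \prod_{(i,j)\in D}(\xi_{p_i}-\xi_{p'_j}).
\end{equation}
This evaluation of a factorial Schur function follows from work of Knutson and Tao,
Ikeda and Naruse, and Kreiman; see \cite{IN} and \cite[Section 4]{MPP}. It underlies
Naruse's hook length formula for skew shapes, which is the model for the next
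theorem. For $\mu=\emptyset$ it is just the Vandermonde determinant.

\begin{theorem}[The Hook Theorem]\label{hook}
For both weights and all $\mu\subseteq\la$ with at most $n$ parts,
\[
\sum_{T\in\mathcal T_n(\la/\mu)}\wt(T)=
\prod_{(i,j)\in\la/\mu}\gamma_{n+j-i}\
\sum_{D\in\mathcal E(\la/\mu)}\ \prod_{(i,j)\in\la\setminus D}
\frac1{\xi_{p_i}-\xi_{p'_j}}.
\]
In particular, formula \eqref{mainH} holds.
\end{theorem}

\begin{proof}
Let $\Gamma_p=\gamma_1\cdots\gamma_p$. By Proposition \ref{newton},
\[
H_{p,b}=\frac{\Gamma_p}{\Gamma_b}\cdot\frac{(\xi_p\,|\,b)}{(\xi_p\,|\,p)} .
\]
This holds for $b>p$ too, since both sides then vanish. Substitute it in Proposition
\ref{JT} with $r=n$, and take out the row and column factors. The generating function
becomes
\[
\prod_{(i,j)\in\la/\mu}\gamma_{n+j-i}\cdot
\frac{\det\bigl((\xi_{p_i}\,|\,\mu_j+n-j)\bigr)}{\prod_{i=1}^n(\xi_{p_i}\,|\,p_i)}.
\]
The numbers $p_{i'}$ with $i<i'\le n$, together with the numbers $p'_j$ with
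$j\le\la_i$, are exactly $0,1,\ldots,p_i-1$. This is the standard description of the
hook lengths $p_i-p'_j$ in row $i$ \cite[Section 7.21]{St}. Hence
\[
\prod_{i=1}^n(\xi_{p_i}\,|\,p_i)=
\prod_{i<i'}(\xi_{p_i}-\xi_{p_{i'}})\prod_{(i,j)\in\la}(\xi_{p_i}-\xi_{p'_j}),
\]
and (\ref{IN}) gives the first assertion.

For $\mu=\emptyset$ the only excited diagram is empty. In case (a), by (\ref{xi}), the
cell $(i,j)$ of level $d$ then contributes
\[
\frac{P_{p_i}}{P_{d-1}}\cdot\frac{1-(xy)^d}{(1-h_{ij})(1-h^*_{ij})}.
\]
The product of the monomials $P_{p_i}/P_{d-1}=x_d\cdots x_{p_i}$ along row $i$ is
$\prod_jx_{n+j-i}^{\,j}$. This proves (\ref{mainH}).
\end{proof}

\section{Combinatorial Characterizations and Refinements}

\subsection{Characterization of Truncated Lecture Hall Partitions}

Here $k$ and $\ell$ are again arbitrary, and $s=t=1$. Use the chains of Section 2 with
$b_i=a_{n-i}$ and $\epsilon=1$. Define an involution $\kappa\mapsto\kappa^*$ on them
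by $\kappa^*_o=\kappa_o$ and $\kappa^*_{2i}=\alpha_{i+1}+\beta_i-\kappa_{2i}$. It does
not change $\alpha$ or $\beta$, and (\ref{ab}) gives
\begin{equation}\label{star}
\alpha+\beta+|\kappa^*_e|=c_{n-1}|\kappa_o|-|\kappa_e| .
\end{equation}

Every nonzero $\la\in L_{n-1}$ can be written uniquely as $(\kappa,f)$, where $\kappa$
is a chain of some odd length $2j-1$ and $0\le f\le\beta$. Define
$\Psi_n:L_{n-1}\times\mathbb N\to L_n$ by $\Psi_n(\emptyset,r)=(r)$ and
\[
\Psi_n\bigl((\kappa,f),r\bigr)=\begin{cases}
(\alpha+\beta+r-f,\ \kappa^*)&\text{if $f=0$ or $r=0$},\\
(\alpha+r-1,\ \kappa^*,\ \beta+1-f)&\text{if $f>0$ and $r>0$}.
\end{cases}
\]
This differs from the map of \cite{BME2} in its treatment of the first and last parts.
Put $\Phi_0(\emptyset)=\emptyset$ and
$\Phi_n(r_1,\ldots,r_n)=\Psi_n\bigl(\Phi_{n-1}(r_2,\ldots,r_n),r_1\bigr)$.

\begin{theorem}[Characterization of Truncated $(k,\ell)$-Lecture Hall Partitions]
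\label{char}
The map $\Phi_n:\mathbb N^n\to L_n$ is a bijection. The partition $\Phi_n(r)$ has weight
$\prod_iz_i^{r_i}$ and exactly $\bi(r)$ positive parts. In particular, let
$S=\{i:r_i>0\}$. Then $\Phi_n(r)$ has
\begin{itemize}
\item at most $2j$ positive parts if and only if $S$ contains no $j+1$ pairwise
nonconsecutive integers;
\item at most $2j+1$ positive parts if and only if $S\setminus\{1\}$ contains no $j+1$
pairwise nonconsecutive integers.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\kappa$. In the first case of the definition, $r-f$ takes each integer value
$\ge-\beta$ exactly once. So we obtain, once each, all members of $\bar L_{n,2j}$ of the
form $(\la_1,\kappa^*)$. The second case gives, once each, all members of
$\bar L_{n,2j+1}$ of the form $(\la_1,\kappa^*,\la_{2j+1})$. The partitions with at most
one positive part come from $\emptyset$. Thus $\Psi_n$ is a bijection.

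By (\ref{star}), the weight of $\Psi_n(\la,r)$ is $x^r\sigma_n\wt(\la)$. The number of
positive parts is unchanged if it was even and $r=0$, and otherwise it increases by one.
This is the rule of Proposition \ref{birec}, so the first assertions follow by induction.

The largest indices of the blocks of $r$ are pairwise nonconsecutive elements of $S$.
Any set of pairwise nonconsecutive elements of $S$ lies in the union of the blocks and
meets each block at most once. Its maximum size is therefore the number of blocks,
$\lceil\bi(r)/2\rceil$. For $S\setminus\{1\}$, the same argument gives the number of
blocks of size two, $\lfloor\bi(r)/2\rfloor$.
\end{proof}

For example, when $k=\ell=3$ the vector $r=(1,0,1)$ has block index $3$, and the
successive steps of $\Phi_3$ give $(1)$, $(3,1)$ and $(8,3,1)$.

\subsection{A Refinement of the $(k,\ell)$-Euler Theorem}

Let $\omega=(\sqrt{k\ell}+\sqrt{k\ell-4})/2$. Put $\theta_i=\omega\sqrt{\ell/k}$ for odd
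$i$ and $\theta_i=\omega\sqrt{k/\ell}$ for even $i$. Let $a'$ be the $(\ell,k)$-sequence.

\begin{corollary}\label{euler}
The number of sequences $(\la_1,\ldots,\la_m)$ of positive integers with sum $N$ and with
$\la_i>\theta_i\la_{i+1}$ for all $i<m$ equals the number of sequences
$r=(r_1,r_2,\ldots)$ of nonnegative integers with
\[
\sum_{i\ge1}r_i\,(a_i+a'_{i-1})=N\qquad\text{and}\qquad\bi(r)=m .
\]
If $k$ and $\ell$ are even, this remains true when we also prescribe the values of
$o(\la_o)=o(r_o)$ and $o(\la_e)=o(r_e)$.
\end{corollary}

\begin{proof}
Since $\bar a_i^2-\bar a_{i-1}\bar a_{i+1}=1$, the ratios $\bar a_{i+1}/\bar a_i$
decrease strictly. Their limit is at least $1$ and is a root of
$X+1/X=\sqrt{k\ell}$, so it is $\omega$. As $n$ grows through even values,
$a_{n-i+1}/a_{n-i}$ therefore decreases strictly to $\theta_i$. The sets
$\bar L_{n,m}$ then increase, and their union is the set of sequences in the statement.
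For even $n$, (\ref{z}) gives $z_i=x^{a_i}y^{a'_{i-1}}$. Set $x=y=q$ in (\ref{Lbi}) and
let $n\to\infty$.
\end{proof}

Summing over $m$ gives the $(k,\ell)$-Euler theorem of \cite{BME2}, so Theorem \ref{thL}
is a finitization of a refinement of that theorem. The case $k=\ell=2$ of the corollary
is known; see \cite[Section 1]{WZ}.

As an illustration, take $k=\ell=3$ and $N=12$. Here $\theta_i=(3+\sqrt5)/2$, and the
allowed parts are $1,4,11,29,\ldots$. The two sides are:
\[
\begin{array}{c|c|c}
m&\text{sequences}&\text{partitions}\\ \hline
1&(12)&1^{12}\\
2&(11,1),\ (10,2),\ (9,3)&4\,1^8,\ \ 4^2\,1^4,\ \ 4^3\\
3&(8,3,1)&11\ 1
\end{array}
\]

\section{Conclusion}

A single reflection identity, Proposition \ref{reflect}, gives the generating functions
of truncated $(k,\ell)$-lecture hall partitions, truncated anti-lecture hall compositions
and staircase tableaux. Three questions remain. First, the terms of (\ref{mainA}) cancel
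heavily, and we have no analogue of Theorem \ref{char} for anti-lecture hall compositions.
Second, we do not know a counterpart of the $(u,v,q)$-weight beyond $k=\ell=2$. Third, for
general $(k,\ell)$ and a general shape we have only the determinant of Proposition
\ref{JT}. A positive formula containing both Theorem \ref{thL} and Theorem \ref{stair}
would be of interest.

\end{document}
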